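# Rate-independent systems with a history variable: the sharp uniqueness threshold, and uniqueness for Lipschitz fatigue and friction laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betz proved uniqueness for a rate-independent fatigue model whose toughness function κ has a polynomially bounded second derivative. We find the exact modulus of continuity needed. Uniqueness holds for all admissible energies and all κ ∈ C^{1,ω} if and only if ∫₀¹ (rω(r))^{-1/2} dr = ∞. The positive half holds in any Hilbert space, with nonlinear history operators and without compactness. For submodular energies, which include the usual gradient energies, Lipschitz continuity alone suffices. In that case the dissipation may also be nonlinear in the rate, so history-dependent dry friction is covered.

## 1. The problem and previous results

Let $Y$ be a real Hilbert space with norm $\|\cdot\|$, and let $X$ be a Banach space. We seek $q\in W^{1,1}(0,T;Y)$ with

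$$\ell(t)-U'(q(t))\in\partial_2R\big((Hq)(t),\dot q(t)\big)\quad\text{a.e.},\qquad q(0)=q_0. \tag{P}$$

The following assumptions hold throughout.

**(U)** $U\in C^2(Y)$, $U''(y)[v,v]\ge\alpha\|v\|^2$ for some $\alpha>0$, and $U''$ is Lipschitz on bounded sets.

**(H)** $H:C([0,T];Y)\to W^{1,\infty}(0,T;X)$ satisfies $(Hq)(0)=y_0$ and
$$\|(Hq)'(t)-(H\tilde q)'(t)\|_X\le L\max_{[0,t]}\|q-\tilde q\|\quad\text{a.e.}$$

**(R)** Each $R(\zeta,\cdot):Y\to(-\infty,\infty]$ is convex, lower semicontinuous and positively 1-homogeneous, with $R(\zeta,0)=0$. Moreover $R(\zeta,v)\le R(\tilde\zeta,v)+L\|\zeta-\tilde\zeta\|_X\|v\|$.

Assumption (H) covers the nonlinear Volterra operators $y_0+\int_0^tB(t-s,q(s))\,ds$ of [1].

By *data* we mean a pair $(q_0,\ell)\in Y\times W^{1,1}(0,T;Y^*)$ satisfying the compatibility condition $\ell(0)-U'(q_0)\in\partial_2R(y_0,0)$. For two sets of data we write
$$\varepsilon=\|q_0-\tilde q_0\|+\|\ell-\tilde\ell\|_{W^{1,1}(0,T;Y^*)}.$$

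Let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain. The **fatigue model** is (P) with $Y=H^1(\Omega)$, $y_0\in H^1(\Omega)$, a Lipschitz function $\kappa\ge0$, and
$$(Hq)(t)=y_0+\int_0^tq(s)\,ds,\qquad R(\zeta,\eta)=\begin{cases}\int_\Omega\kappa(\zeta)\eta\,dx,&\eta\ge0,\\ \infty,&\text{otherwise.}\end{cases}$$

**Previous results.** Betz [1, Thm. 4.4] proves existence for (P), with $U$ only of class $C^2$, under a viscous solvability assumption and a weak continuity assumption. To my knowledge, the best uniqueness theorem for (P) is [1, Thm. 6.12]. It gives uniqueness and $\max\|q-\tilde q\|\le C\varepsilon$ for the fatigue model with $N\in\{2,3\}$, $q_0=0$ and $\ell\in H^1(0,T;Y^*)$. Besides (U), it assumes:

- $U'$ has linear growth and a weak continuity property;
- $\kappa'\in W^{1,1}(\mathbb R)$ and $|\kappa''(s)|\le C(1+|s|^\varrho)$, with $\varrho\le3$ if $N=3$.

In [1], smoothness of κ is suggested to be the minimal requirement for uniqueness. Remark 6.17 there explains that the proof fails for the friction potentials $\int g(\zeta)|\eta|$.

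Other related results have a different scope. The uniqueness theorems for state-dependent dissipation in [2,3] need smoothness and structural bounds that fail here; see [1, Rem. 6.15]. In the history-dependent sweeping processes of [4,5], either viscosity is present or the memory is an additive Lipschitz perturbation. Comparison principles for evolutions without history feedback appear in [6,7], and a sup-norm estimate for a prescribed drive appears in [8].

## 2. New results

A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes only at $0$. Then $\omega(r)/r$ is nonincreasing, so
$$\omega(r)\le(1+r/m)\,\omega(m)\qquad(r\ge0,\ m>0).\tag{1}$$
We write $\kappa\in C^{1,\omega}$ if $|\kappa'(s)-\kappa'(\tilde s)|\le C\omega(|s-\tilde s|)$ for all $s,\tilde s$. The decisive condition is
$$\int_0^1\frac{dr}{\sqrt{r\,\omega(r)}}=\infty.\tag{O}$$

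**Theorem A (well-posedness).** Let $R(\zeta,\eta)=\Psi(\eta)+\langle k(\zeta),\eta\rangle$, where $k\in C^1(X;Y^*)$ and $Dk$ is bounded. Suppose that on each bounded subset of $X$,
$$\|Dk(\zeta)-Dk(\tilde\zeta)\|\le C\omega(\|\zeta-\tilde\zeta\|_X),$$
where ω satisfies (O). Then (P) has exactly one solution for all data.

On bounded sets of data, $\max_{[0,T]}\|q-\tilde q\|\le\vartheta(\varepsilon)$, where $\vartheta(\varepsilon)\to0$ as $\varepsilon\to0$. If $\omega(r)=r$, one can take $\vartheta(\varepsilon)=C\varepsilon$.

This applies to the fatigue model if $H^1(\Omega)\subset L^{\varrho+3}(\Omega)$ for some $\varrho\ge0$ and
$$|\kappa'(s)-\kappa'(\tilde s)|\le C(1+|s|+|\tilde s|)^\varrho\,\omega(|s-\tilde s|).\tag{2}$$

The case $\omega(r)=r$ already contains [1, Thm. 6.12], without the growth and weak continuity assumptions on $U'$.

**Theorem B (non-uniqueness).** Let $N\ge2$ and suppose that ω violates (O). Then there are

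- a continuous coercive quadratic form $U$ on $H^1(\Omega)$, independent of ω,
- a function $\kappa\in C^{1,\omega}$ with $\kappa\ge1$ and $\kappa=1$ outside $[0,1]$,
- a time $T>0$, a smooth $y_0$ and a Lipschitz load $\ell$,

for which the fatigue model with $q_0=0$ has two distinct Lipschitz solutions.

**Corollary.** Let $N\in\{2,3\}$. The fatigue model is uniquely solvable for all $T$, $U$, $y_0$, all data and all Lipschitz $0\le\kappa\in C^{1,\omega}$ **if and only if** (O) holds.

For example, if $\omega(r)=r\log^\beta(1/r)$ near $0$, uniqueness holds exactly when $\beta\le2$. In particular, it can fail for a single κ lying in $C^{1,\theta}$ for every $\theta<1$.

The third theorem removes this obstruction for the energies usually met in applications. Its setting is as follows.

- $Y$ consists of the $H^1(\Omega)$ functions that vanish on a given, possibly empty, part of $\partial\Omega$.
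- μ is Lebesgue measure on Ω, or surface measure on a part of $\partial\Omega$, and $X=L^2(\mu)$.
- $|v|_0=\|v\|_{L^p(\Omega)}+\|v\|_{L^2(\mu)}$, for any fixed $p$ with $H^1(\Omega)\subset L^p(\Omega)$.

Call $U$ *submodular* if $U(u\vee v)+U(u\wedge v)\le U(u)+U(v)$. Every energy $\int_\Omega\frac12\mathbf A(x)\nabla q\cdot\nabla q+W(x,q)\,dx$ has this property, with equality.

**Theorem C (Lipschitz laws, including friction).** Let $U$ be submodular, and let (H) hold with $|\cdot|_0$ in place of $\|\cdot\|$. Let $g_\pm:\mathbb R\to[0,\infty)$ be Lipschitz, let $\mathcal C=Y$ or $\mathcal C=\{\eta\in Y:\eta\ge0\}$, and let
$$R(\zeta,\eta)=\int\big(g_+(\zeta)\eta^++g_-(\zeta)\eta^-\big)\,d\mu\quad\text{for }\eta\in\mathcal C,$$
with $R=\infty$ otherwise. Then (P) has exactly one solution for all data. On bounded sets of data,
$$\max_{[0,T]}|q-\tilde q|_0\le C\varepsilon,\qquad \max_{[0,T]}\|q-\tilde q\|\le C\sqrt\varepsilon.$$

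For submodular energies, Theorem C covers the fatigue model with merely Lipschitz κ. It also covers the bulk and boundary friction potentials of [1, Rem. 2.5], for instance with the total slip $Hq=\int_0^t|q|\,ds$. No smallness or strict positivity is required. By Theorem B, submodularity cannot be dropped. Vector-valued friction is not covered.

In Theorems A and C, $\ell\in W^{1,r}(0,T;Y^*)$ implies $q\in W^{1,r}(0,T;Y)$ for $1\le r\le\infty$; see (6).

## 3. The problem with prescribed history

The methods of this section are standard. The first lemma is the estimate of Mielke and Theil [9].

**Lemma 1.** Let $q,\tilde q$ lie in a bounded subset of $W^{1,1}(0,T;Y)$. Put $u=q-\tilde q$ and $\sigma=\langle U'(q)-U'(\tilde q),\dot u\rangle$. Then
$$\max_{[0,t]}\|u\|^2\le C\Big(\|u(0)\|^2+\max_{s\le t}\int_0^s\sigma\Big).$$

*Proof.* Let $D=U'(q)-U'(\tilde q)$ and $e=\langle D,u\rangle$. Then $\alpha\|u\|^2\le e\le C\|u\|^2$. By (U),
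$$\dot e-2\sigma=\langle U''(q)u-D,\dot q\rangle-\langle U''(\tilde q)u-D,\dot{\tilde q}\rangle\le C\big(\|\dot q\|+\|\dot{\tilde q}\|\big)e.$$
Integrate and apply Gronwall's lemma. ∎

Fix data and $\zeta\in W^{1,1}(0,T;X)$ with $\zeta(0)=y_0$. Put
$$\Phi_t(v)=R(\zeta(t),v)-\langle\ell(t),v\rangle,\qquad\rho=L\|\dot\zeta\|_X+\|\dot\ell\|_{Y^*}.$$
For $t_k=kT/n$, define
$$q_k=\operatorname*{argmin}_{v\in Y}\big\{U(v)+\Phi_{t_k}(v-q_{k-1})\big\},\qquad k=1,\dots,n.\tag{3}$$

**Lemma 2.** The problem $-U'(q)\in\partial\Phi_t(\dot q)$, $q(0)=q_0$, has a unique solution $q=S(\zeta)$ in $W^{1,1}(0,T;Y)$. It is the uniform limit of the affine interpolants of (3), and $\alpha\|\dot q\|\le\rho$ a.e.

For bounded data and histories bounded in $W^{1,1}(0,T;X)$,
$$\max\|q-\tilde q\|^2\le C\big(\|q_0-\tilde q_0\|^2+\max\|\zeta-\tilde\zeta\|_X+\max\|\ell-\tilde\ell\|_{Y^*}\big).\tag{4}$$

*Proof.* Call $q$ a δ-solution if, for a.e. $t$,
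$$\Phi_t(v)+\langle U'(q),v\rangle\ge-\delta\|v\|\quad\forall v\in Y,\qquad \Phi_t(\dot q)+\langle U'(q),\dot q\rangle\le\delta\|\dot q\|.\tag{5}$$
By homogeneity, the solutions are exactly the 0-solutions. Two δ-solutions satisfy $\sigma\le2\delta(\|\dot q\|+\|\dot{\tilde q}\|)$. Also, a solution for $(\tilde\zeta,\tilde\ell)$ is a δ-solution for $(\zeta,\ell)$ with $\delta=L\max\|\zeta-\tilde\zeta\|_X+\max\|\ell-\tilde\ell\|_{Y^*}$. Lemma 1 therefore gives uniqueness and (4).

For existence, put $\eta_k=q_k-q_{k-1}$. Optimality in (3) gives $\Phi_{t_k}(v)+\langle U'(q_k),v\rangle\ge0$ for all $v$, with equality at $v=\eta_k$. The inequality also holds for $k=0$, by compatibility. Hence
$$\alpha\|\eta_k\|^2\le\langle U'(q_k)-U'(q_{k-1}),\eta_k\rangle\le\Phi_{t_{k-1}}(\eta_k)-\Phi_{t_k}(\eta_k)\le\|\eta_k\|\int_{t_{k-1}}^{t_k}\rho.$$
So the interpolants $q^n$ have uniformly integrable derivatives and are $\delta_n$-solutions with $\delta_n\to0$. By Lemma 1 they converge uniformly to some $q$. This limit satisfies $\alpha\|\dot q\|\le\rho$, and $\dot q^n\rightharpoonup\dot q$ in $L^1(0,T;Y)$.

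The first inequality in (5) passes to the limit with $\delta=0$. Thus the convex functional
$$\mathcal F(v)=\int_0^T\Phi_t(v)+\langle U'(q),v\rangle\,dt$$
has a nonnegative integrand. By Fatou's lemma it is lower semicontinuous on $L^1(0,T;Y)$, and by convexity it is weakly so. Since $\mathcal F(\dot q^n)\to0$, we get $\mathcal F(\dot q)=0$. Hence $q$ is a solution. ∎

The solutions of (P) are the fixed points of $\mathcal T=S\circ H$. By Lemma 2 and (H),
$$\|(\mathcal Tq)'(t)\|\le\alpha^{-1}\|\dot\ell(t)\|_{Y^*}+c\Big(1+\max_{[0,t]}\|q\|\Big).\tag{6}$$
Let $m$ solve $\dot m=\alpha^{-1}\|\dot\ell\|_{Y^*}+c(1+m)$ with $m(0)=\|q_0\|$, and put
$$\mathcal B=\{q\in C([0,T];Y):\|q(t)\|\le m(t)\text{ for all }t\}.$$
Then $\mathcal T\mathcal B\subset\mathcal B$, and by Gronwall's lemma $\mathcal B$ contains every solution. The sets $H\mathcal B\subset W^{1,\infty}$ and $\mathcal T\mathcal B\subset W^{1,1}$ are bounded, uniformly for bounded data. By (4), $\mathcal T$ is continuous on $\mathcal B$.

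*Remark.* If $H\mathcal B$ is relatively compact in $C([0,T];X)$, then (4) and Schauder's theorem give a solution of (P). With $X=L^2(\Omega)$, this applies to the fatigue model for every Lipschitz κ. So only uniqueness is at stake in the Corollary.

## 4. Proof of Theorem A

We use a second-order Osgood argument. The same integral condition appears in Vázquez's strong maximum principle [10].

**Lemma 3.** Assume (O). Let $d\ge0$ be bounded and measurable, put $z(t)=\int_0^td$, and suppose that
$$d(t)\le C\Big(\varepsilon+\int_0^t\big(d+\omega(z)\big)\Big)\quad\text{on }[0,T].$$
Then $d\le\vartheta(\varepsilon)$, where ϑ depends only on $C,T,\omega$ and $\vartheta(0)=\vartheta(0+)=0$.

*Proof.* Gronwall's lemma gives $d\le D:=C_1(\varepsilon+\int_0^t\omega(z))$. Put $Z=\int_0^tD\ge z$. Then $(D^2)'\le2C_1\omega(Z)Z'$, so
$$(Z')^2\le C_1^2\varepsilon^2+2C_1Z\omega(Z).$$
For $\varepsilon>0$ it follows that
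$$\int_0^{Z(T)}\frac{dr}{\sqrt{C_1^2\varepsilon^2+2C_1r\omega(r)}}\le T.$$
Since ω grows at most linearly, this bounds $Z(T)$. By (O) and monotone convergence, the bound tends to $0$ with ε. Finally $d\le C_1(\varepsilon+T\omega(Z(T)))$. The case $\varepsilon=0$ follows by letting $\varepsilon\downarrow0$. ∎

Let $\mathcal T,\mathcal B$ and $\tilde{\mathcal T},\tilde{\mathcal B}$ correspond to two sets of data. For $q\in\mathcal B$ and $\tilde q\in\tilde{\mathcal B}$, put
$$u=\mathcal Tq-\tilde{\mathcal T}\tilde q,\qquad h=\ell-\tilde\ell-k(Hq)+k(H\tilde q).$$
Apply Lemma 1 to $\mathcal Tq$ and $\tilde{\mathcal T}\tilde q$. Monotonicity of $\partial\Psi$ gives $\sigma\le\langle h,\dot u\rangle$. For $s\le t$, integration by parts gives
$$\int_0^s\langle h,\dot u\rangle\le2\Big(\|h(0)\|_{Y^*}+\int_0^t\|\dot h\|_{Y^*}\Big)\max_{[0,t]}\|u\|.$$

Let $d(t)=\max_{[0,t]}\|q-\tilde q\|$ and $z=\int_0^td$. By (H), $\|Hq-H\tilde q\|_X\le Lz$. The chain rule, the bound on $(H\tilde q)'$ and (1) give
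$$\|\dot h\|_{Y^*}\le\|\dot\ell-\dot{\tilde\ell}\|_{Y^*}+Cd+C\omega(z).$$
Therefore
$$\max_{[0,t]}\|\mathcal Tq-\tilde{\mathcal T}\tilde q\|\le C\Big(\varepsilon+\int_0^t\big(d+\omega(z)\big)\Big).\tag{7}$$

**Uniqueness and stability** follow from (7), applied to fixed points, and Lemma 3. If $\omega(r)=r$, Gronwall's lemma gives $d\le C\varepsilon$.

**Existence.** Take $q^0\in\mathcal B$ and put $q^{n+1}=\mathcal Tq^n$. The bounded functions
$$d_n(t)=\sup_{i,j\ge n}\max_{[0,t]}\|q^i-q^j\|$$
decrease with $n$ to a limit $d$. By (7) and dominated convergence, $d$ satisfies the hypothesis of Lemma 3 with $\varepsilon=0$. So $(q^n)$ is Cauchy, and its limit is a fixed point of $\mathcal T$.

**The fatigue model.** Put $p=\varrho+3$, $X=L^p(\Omega)$ and $k(\zeta)=\kappa(\zeta)$. Taking $m=\|v\|_p$ in (1) gives $\|\omega(|v|)\|_p\le C\omega(\|v\|_p)$. By (2) and Hölder's inequality,
$$\int_\Omega|\kappa'(\zeta)-\kappa'(\tilde\zeta)|\,|v\eta|\,dx\le C\big\|1+|\zeta|+|\tilde\zeta|\big\|_p^\varrho\;\omega(\|\zeta-\tilde\zeta\|_p)\,\|v\|_p\|\eta\|_p.$$
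Thus $k\in C^1(X;Y^*)$, with $Dk(\zeta)v=\kappa'(\zeta)v$, and $Dk$ has the required modulus. It is bounded because κ is Lipschitz. ∎

## 5. Proof of Theorem B

A function $q$ satisfies the inclusion of the fatigue model exactly when $\psi=U'(q)+\kappa(Hq)-\ell$ satisfies
$$\dot q\ge0,\qquad\psi\ge0,\qquad\langle\psi,\dot q\rangle=0\quad\text{a.e.}\tag{8}$$

We will prescribe the difference of two solutions and define the load afterwards. The key is a quadratic energy with two opposite states joined by a monotone path, along which the moving coordinates feel almost no force. Small oscillations of κ′ then drive the difference back and forth along this path with growing amplitude.

Turning a vector through many small steps with little loss is an idea known from products of projections [11]. Gassiat [12] proved a sharp modulus criterion of a different kind, for the signal in a reflected rough equation.

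### Step 1. An energy on a tree

For $c=0,\dots,32$ put $x_c=-\cos(\pi c/32)$ and $p_c=(x_c,\sin(\pi c/32))$. For $c\ge1$ put $v_c=(p_c-p_{c-1})/2$. Then
$$\sum_cv_c=(1,0),\qquad|v_c|=\lambda:=\sin(\pi/64)\ge1/32.$$
Set $a=3\lambda^2$. Then $32a\le96\pi^2/4096<1/4$.

Let $\varphi_c:[-1,1]\to[-1,1]$ equal $-1$ for $x\le x_{c-1}$, equal $1$ for $x\ge x_c$, and be affine in between. Let $\Lambda\ge1$ be a common Lipschitz constant of these functions.

Put $\Xi(x)=\sum_c\varphi_c(x)v_c$. For $x\in[x_{c-1},x_c]$, telescoping gives $\Xi(x)=\frac12(p_{c-1}+p_c)+\varphi_c(x)v_c$. The midpoint of a chord of the unit circle is orthogonal to the chord. Hence
$$\Xi_1(x)=x,\qquad\Xi(x)\cdot v_c=\lambda^2\varphi_c(x)\qquad(x_{c-1}\le x\le x_c).\tag{9}$$

Let $I$ range over the finite words in the letters $1,\dots,32$, including the empty word $\varnothing$, and let $|I|$ be the length of $I$. Define
$$\gamma_\varnothing(x)=x,\qquad\gamma_{Ic}=\varphi_c\circ\gamma_I.$$
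Each $\gamma_I$ is nondecreasing, piecewise affine and $\Lambda^{|I|}$-Lipschitz, with $\gamma_I(\pm1)=\pm1$.

Add one further index $*$, and let ι range over all words and $*$. Let $V$ be the Hilbert space of real families $\xi=(\xi_\iota)$ with
$$\|\xi\|_V^2=\xi_*^2+\sum_Ia^{|I|}\xi_I^2<\infty.$$
Put
$$\mathbf m_I=(m_{I,1},m_{I,2})=\sum_c\xi_{Ic}v_c,\qquad\beta(\xi)=2\xi_\varnothing-\sum_{I\ne\varnothing}(2a)^{|I|}\xi_I.$$
Since $32a<1/4$, the functional β is bounded on $V$, and $\sum_{I\ne\varnothing}(2a)^{|I|}\le1$. Define
$$E(\xi)=\frac12\xi_\varnothing^2+\frac12\sum_Ia^{|I|}\Big[(\xi_I-2m_{I,1})^2+m_{I,1}^2+3m_{I,2}^2\Big]+\frac M2\xi_*^2+\xi_*\beta(\xi).$$
This quadratic form is continuous on $V$. Because $(s-2m)^2+m^2\ge s^2/5$, it is coercive if $M\ge1$ is large enough. Fix such an $M$.

The forces $F_\iota=\partial E/\partial\xi_\iota$ are
$$F_*=M\xi_*+\beta(\xi),\qquad F_\varnothing=2(\xi_\varnothing-m_{\varnothing,1})+2\xi_*,$$
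and, for $J=Ic$,
$$F_J=a^{|J|}(\xi_J-2m_{J,1})+a^{|I|}\big[3\,\mathbf m_I\cdot v_c+2(m_{I,1}-\xi_I)v_{c,1}\big]-(2a)^{|J|}\xi_*.\tag{10}$$

### Step 2. Strokes

Take an integer $K\ge1$ and numbers $A,\tau,\delta>0$. Put $A'=A+2\tau$, and assume
$$16\tau+2^{2-K}A'\le\delta\le A/M.\tag{11}$$
Start from a state with $\xi_*=0$, with $\xi_I=-A$ for $|I|\le K$, and with $|\xi_I|\le A$ for $|I|>K$.

An *upstroke* of duration $h$ has three phases, each of duration $h/3$. Coordinates not mentioned stay fixed.

1. $\xi_*$ increases linearly from $0$ to δ.
2. For $|I|\le K$, $\xi_I=(A+\tau)\gamma_I(x)+\tau$, where $x$ increases linearly from $-1$ to $1$. These coordinates move from $-A$ to $A'$.
3. $\xi_*$ decreases linearly to $0$.

A *downstroke* is the negative of an upstroke. During either stroke,
$$|\xi_\iota|\le A',\qquad\|\dot\xi\|_V\le C\Lambda^KA'/h.\tag{12}$$

**Lemma 4.** During a stroke, $F_\iota\dot\xi_\iota\le0$ a.e. for every $\iota\ne\varnothing$. In phase 2, $F_\varnothing=2\delta$ for an upstroke and $F_\varnothing=-2\delta$ for a downstroke.

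*Proof.* The forces are linear in ξ, so it suffices to treat an upstroke. In phase 1, $\beta(\xi)\le-A$, so $F_*\le M\delta-A\le0$. In phase 3, $\beta(\xi)\ge A'$, so $F_*\ge0$.

In phase 2, for $|I|<K$ we have
$$\mathbf m_I=(A+\tau)\,\Xi(\gamma_I(x))+(\tau,0).$$
By (9), $m_{I,1}=\xi_I$. In particular $F_\varnothing=2\delta$.

Suppose that $J=Ic$ and $\dot\xi_J\ne0$. Then $\dot\xi_J>0$, $|J|\le K$, and $\gamma_I(x)\in[x_{c-1},x_c]$. By (9) and $3\lambda\le32a$,
$$3\,\mathbf m_I\cdot v_c=a(\xi_J-\tau)+3\tau v_{c,1}\le a(\xi_J+32\tau).$$
Hence (10) gives
$$a^{-|J|}F_J\le2(\xi_J-m_{J,1})+32\tau-2^{|J|}\delta.$$
The first term on the right vanishes if $|J|<K$, and is at most $4A'$ if $|J|=K$. In both cases (11) gives $F_J\le0$. ∎

### Step 3. Transfer to $H^1(\Omega)$

Choose two balls $B_\varnothing$ and $B$ with disjoint closures in Ω. Choose pairwise disjoint balls $B_\iota\subset B$ for $\iota\ne\varnothing$.

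Given a smaller concentric ball $B'_\iota\subset B_\iota$, let $e_\iota\in H_0^1(B_\iota)$ solve
$$-\Delta e_\iota+e_\iota=e_\iota^*:=c_\iota\mathbf 1_{B'_\iota},$$
with $c_\iota>0$ chosen so that $\|e_\iota\|=1$. The function $e_\iota$ is radial, continuous on $\overline{B_\iota}$ and positive in $B_\iota$. Extended by zero, the $e_\iota$ are orthonormal in $H^1(\Omega)$, and $\int e_\iota^*e_\iota=1$.

Green's formula gives, for $q\in H^1(\Omega)$,
$$\int e_\iota^*q=(e_\iota,q)_{H^1}+\langle\nu_\iota,q\rangle,$$
where $\nu_\iota$ is a nonnegative multiple of surface measure on $\partial B_\iota$. Taking $q=1$ shows that the mass of $\nu_\iota$ is at most $\int e_\iota^*$. Moreover, for every $\phi\in H^1_0(B_\iota)$ equal to $1$ on $B'_\iota$,
$$\int e_\iota^*=(e_\iota,\phi)_{H^1}\le\|\phi\|.$$
Points have zero capacity when $N\ge2$. Thus $\|\nu_\iota\|_{Y^*}\to0$ as $B'_\iota$ shrinks.

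Choose the $B'_\iota$ so that $\sum_\iota\|\nu_\iota\|_{Y^*}^2\le1$. Bessel's inequality then gives $\sum_\iota(\int e_\iota^*q)^2\le4\|q\|^2$.

Put $b_I=a^{|I|/2}e_I$, $b_I^*=a^{-|I|/2}e_I^*$, $b_*=e_*$ and $b_*^*=e_*^*$. Define
$$\Theta\xi=\sum_\iota\xi_\iota b_\iota,\qquad\Pi q=\Big(\int b_\iota^*q\Big)_\iota.$$
Then $\Theta:V\to Y$ is an isometry, $\Pi:Y\to V$ is bounded, and $\Pi\Theta$ is the identity. Therefore
$$U(q)=E(\Pi q)+\tfrac12\|q-\Theta\Pi q\|^2$$
is a continuous coercive quadratic form on $Y$, and
$$U'(\Theta\xi)=\Pi^*E'(\xi)=\sum_\iota F_\iota b_\iota^*.\tag{13}$$
Finally, fix $c_0>0$ with $b_\varnothing^*\le c_0b_\varnothing$.

### Step 4. Infinitely many strokes in finite time

Put
$$Q=8\Lambda^2,\qquad A_j=Q^{-j},\qquad h_j=2^{-j},\qquad\omega_j=\omega(h_j).$$
Let $n_j$ be the least even positive integer with
$$n_j^2h_j\omega_j\ge48c_0.\tag{14}$$
Then $n_j\to\infty$. Also $n_j\le C2^j$, because $\omega_j\ge\omega(1)h_j$.

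We have $n_jh_j\le C\sqrt{h_j/\omega_j}+2h_j$ and
$$\sqrt{h_j/\omega_j}\le2\int_{h_j/2}^{h_j}\frac{dr}{\sqrt{r\omega(r)}}.$$
Since (O) fails, $\sum_jn_jh_j<\infty$. So we may define
$$t_j=(2Q+1)\sum_{i\ge j}n_ih_i,$$
and $t_j\downarrow0$. Take $j_0$ so large that $T_0:=t_{j_0}\le1$ and $12MQ\le n_j\le4^j$ for $j\ge j_0$. We will enlarge $j_0$ once more in Step 5.

For $j\ge j_0$, *stage $j$* is the interval $[t_{j+1},t_j]$. At the times $t_j$ prescribe
$$\xi_*(t_j)=0,\qquad\xi_I(t_j)=A_{\max\{j,\lceil|I|/2\rceil\}}.$$
In stage $j$, the path first rests for a time $2Qn_jh_j$. The remaining time is divided into $n_j$ *slots* of length $h_j$. Each slot carries one stroke, in the order down, up, …, down, up, with
$$K=2j,\qquad\tau=\frac{A_j-A_{j+1}}{2n_j},\qquad\delta=\frac{12A_j}{n_j}.$$
The first stroke has $A=A_{j+1}$, and each later stroke starts from the amplitude $A'$ reached by the previous one. Condition (11) follows from $12MQ\le n_j\le4^j$. The stage takes the coordinates with $|I|\le2j$ from $A_{j+1}$ to $A_j$, as prescribed.

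By (12), $\|\xi\|_V\le CA_j$ and $\|\dot\xi\|_V\le C4^{-j}$ in stage $j$, with $C$ independent of $j$ and $j_0$. Setting $\xi(0)=0$, we obtain a Lipschitz path $\xi:[0,T_0]\to V$.

Put $z(t)=\int_0^t\xi_\varnothing$. The rest period of stage $j$ adds $2n_jh_jA_j$ to $z$. Over its slots, $\int|\xi_\varnothing|\le n_jh_jA_j$. Thus every complete stage makes a nonnegative contribution, and
$$z(t)\ge n_jh_jA_j\quad\text{in all slots of stage }j.\tag{15}$$

Define κ by $\kappa(0)=1$ and the following rule. On a slot $[t_*,t_*+h_j]$,
$$\kappa'(s)=\pm\,\omega_j\sin\frac{\pi(s-t_*)}{h_j},$$
with the plus sign for downstrokes and the minus sign for upstrokes. Elsewhere $\kappa'=0$. Then $\kappa\ge1$, and $\kappa=1$ outside $[0,T_0]$.

Within one slot,
$$|\kappa'(s)-\kappa'(\tilde s)|\le\pi\omega_j|s-\tilde s|/h_j\le\pi\omega(|s-\tilde s|).$$
Since κ′ vanishes at the ends of the slots, the same bound holds on $\mathbb R$ with $2\pi$ in place of π. So $\kappa\in C^{1,\omega}$.

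### Step 5. The two solutions

Choose a smooth χ with $\chi=0$ on $B_\varnothing$ and $\chi=1$ on $B$. Taking positive and negative parts coordinatewise, put
$$q_1=1+\int_0^t\Theta(\dot\xi^+),\qquad q_2=1+\int_0^t\Theta(\dot\xi^-),\qquad\zeta_i=\chi+\int_0^tq_i.$$
The $q_i$ are Lipschitz, $\dot q_i\ge0$, and $q_1-q_2=\Theta\xi\not\equiv0$.

Let $f=\kappa(\zeta_1)-\kappa(\zeta_2)$. On $B$ we have $\zeta_i\ge1$, and outside $B\cup B_\varnothing$ we have $\zeta_1=\zeta_2$. So $f$ vanishes outside $B_\varnothing$. On $B_\varnothing$, during stage $j$,
$$\zeta_1-\zeta_2=z\,b_\varnothing,\qquad t\le\zeta_i\le t+C4^{-j}\le t+h_j/6.$$
The last inequality holds once $j_0$ is large enough.

During phase 2 of an upstroke, both $\zeta_i$ therefore take values in $[t_*+h_j/3,\ t_*+5h_j/6]$ on $B_\varnothing$. On this interval $\kappa'\le-\omega_j/2$. By (15), (14) and Lemma 4,
$$f\le-\tfrac12\omega_jn_jh_jA_j\,b_\varnothing\le-\frac{24A_j}{n_j}c_0b_\varnothing\le-F_\varnothing b_\varnothing^*.$$
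In the same way, $f\ge-F_\varnothing b_\varnothing^*$ during phase 2 of a downstroke. At all other times $\dot\xi_\varnothing=0$. Thus
$$\dot\xi_\varnothing\,(F_\varnothing b_\varnothing^*+f)\le0\quad\text{a.e. in }(0,T_0)\times\Omega.\tag{16}$$

Define the nonnegative functionals
$$\psi_1=(F_\varnothing b_\varnothing^*+f)^++\sum_{\iota\ne\varnothing}F_\iota^+b_\iota^*,\qquad\psi_2=(F_\varnothing b_\varnothing^*+f)^-+\sum_{\iota\ne\varnothing}F_\iota^-b_\iota^*.$$
They vanish at $t=0$ and are Lipschitz in time with values in $Y^*$. Indeed, $\Pi^*$ is bounded, and taking positive parts is 1-Lipschitz both in $L^2(\Omega)$ and in the weighted $\ell^2$ space $V^*$.

The balls $B_\iota$ are disjoint, so Lemma 4 and (16) give $\langle\psi_i,\dot q_i\rangle=0$. By (13), $\psi_1-\psi_2=U'(q_1)-U'(q_2)+f$. Consequently
$$\ell:=U'(q_1)+\kappa(\zeta_1)-\psi_1=U'(q_2)+\kappa(\zeta_2)-\psi_2$$
is a Lipschitz load for which both $q_1$ and $q_2$ satisfy (8).

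To start from zero, extend everything to $t\in[-1,0]$ by
$$q_i=1+t,\qquad\zeta_i=\chi-\tfrac12+\tfrac12(1+t)^2,\qquad\psi_i=0,$$
and define $\ell$ there by the same formula. After a time shift we have two distinct solutions with $q_0=0$, $y_0=\chi-\frac12$ and $T=1+T_0$. The data are compatible because $\psi_i$ vanishes initially. ∎

## 6. Proof of Theorem C

We first show that submodularity implies
$$\langle U'(u)-U'(v),(u-v)^+\rangle\ge\alpha\|(u-v)^+\|^2.\tag{17}$$
Let $w=u\wedge v$ and $\phi=(u-v)^+$, so that $u=w+\phi$. For $s>0$, submodularity applied to $w+s\phi$ and $v$ gives
$$U(v+s\phi)-U(v)\le U(w+s\phi)-U(w).$$
Hence $\langle U'(v),\phi\rangle\le\langle U'(w),\phi\rangle$. Now (17) follows from uniform convexity.

The next estimate requires no derivative of $g_\pm$.

**Lemma 5.** Let $q=S(\zeta)$ and $\tilde q=\tilde S(\tilde\zeta)$ be the solutions from Lemma 2 for two sets of data. For bounded data and histories bounded in $W^{1,1}(0,T;X)$,
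$$|q(t)-\tilde q(t)|_0\le C\theta,\qquad\theta:=\varepsilon+\int_0^t\|\dot\zeta-\dot{\tilde\zeta}\|_X.$$

*Proof.* Fix $t$, and let $q_k,\tilde q_k$ be given by the scheme (3) on $[0,t]$. Let $L_g$ be a Lipschitz constant of $g_\pm$, and put
$$G=L_g\int_0^t|\dot\zeta-\dot{\tilde\zeta}|\,ds\in L^2(\mu).$$
Then $|g_\pm(\zeta(s))-g_\pm(\tilde\zeta(s))|\le G$ for $s\le t$. Regard $G$ as an element of $Y^*$, and set $f_k=G+\ell(t_k)-\tilde\ell(t_k)$. Then
$$\|f_0\|_{Y^*}+\sum_{k\ge1}\|f_k-f_{k-1}\|_{Y^*}\le C\theta.$$

*An increasing barrier.* Put
$$\mathcal N_k(w)=U'(\tilde q_k+w)-U'(\tilde q_k)-f_k,\qquad w_{-1}=(q_0-\tilde q_0)^+.$$
For $k\ge0$, let $w_k$ minimize $U(\tilde q_k+w)-\langle U'(\tilde q_k)+f_k,w\rangle$ over $w\ge w_{k-1}$. With $d_k=w_k-w_{k-1}$, optimality gives
$$d_k\ge0,\qquad\mathcal N_k(w_k)\ge0,\qquad\langle\mathcal N_k(w_k),d_k\rangle=0.\tag{18}$$
Uniform convexity then gives $\alpha\|d_k\|^2\le-\langle\mathcal N_k(w_{k-1}),d_k\rangle$. For $k=0$ and $\theta\le1$, this yields $\|w_0\|\le C\theta$.

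For $k\ge1$, add the nonnegative number $\langle\mathcal N_{k-1}(w_{k-1}),d_k\rangle$ to the right-hand side. As long as $\|w_{k-1}\|\le1$, the Lipschitz continuity of $U''$ gives
$$\alpha\|d_k\|\le\|(\mathcal N_{k-1}-\mathcal N_k)(w_{k-1})\|_{Y^*}\le C\|\tilde q_k-\tilde q_{k-1}\|\,\|w_{k-1}\|+\|f_k-f_{k-1}\|_{Y^*}.$$
The sum $\sum_k\|\tilde q_k-\tilde q_{k-1}\|$ is bounded independently of $n$. By induction and the discrete Gronwall lemma, there is $C_1\ge1$, independent of $n$ and $t$, such that
$$C_1\theta\le1\quad\Longrightarrow\quad\|w_k\|\le C_1\theta\ \text{ for all }k.$$
If $C_1\theta>1$, the lemma follows from the boundedness of $q$ and $\tilde q$. So assume $C_1\theta\le1$.

*Comparison.* We claim that $q_k\le\tilde q_k+w_k$. This holds for $k=0$. Assume it for $k-1$, and put
$$\eta=q_k-q_{k-1},\qquad\tilde\eta=\tilde q_k-\tilde q_{k-1},\qquad\phi=(q_k-\tilde q_k-w_k)^+.$$
Since $w_k\ge w_{k-1}\ge q_{k-1}-\tilde q_{k-1}$, we have $0\le\phi\le(\eta-\tilde\eta)^+$. So $\eta-\phi$ and $\tilde\eta+\phi$ lie pointwise between $\eta$ and $\tilde\eta$, and their sum is $\eta+\tilde\eta$. The same holds for the traces. In particular, both functions belong to $\mathcal C$.

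Write $R_k=R(\zeta(t_k),\cdot)$ and $\tilde R_k=R(\tilde\zeta(t_k),\cdot)$. Pointwise convexity of the integrand gives
$$R_k(\eta-\phi)-R_k(\eta)\le R_k(\tilde\eta)-R_k(\tilde\eta+\phi).$$
The integrand of $\tilde R_k-R_k$ is $G(x)$-Lipschitz in the rate. Hence
$$R_k(\eta-\phi)-R_k(\eta)+\tilde R_k(\tilde\eta+\phi)-\tilde R_k(\tilde\eta)\le\int G\phi\,d\mu.$$

Test the optimality conditions for $\eta$ and $\tilde\eta$ with $\eta-\phi$ and $\tilde\eta+\phi$ respectively, and add them. Using the last inequality and then (18), we obtain
$$\langle U'(q_k)-U'(\tilde q_k),\phi\rangle\le\langle f_k,\phi\rangle\le\langle U'(\tilde q_k+w_k)-U'(\tilde q_k),\phi\rangle.$$
By (17), $\phi=0$. This proves the claim.

It follows that $|(q_n-\tilde q_n)^+|_0\le|w_n|_0\le C\theta$. Exchange the two solutions and let $n\to\infty$. ∎

Lemma 5 and the hypothesis on $H$ give, for $q\in\mathcal B$ and $\tilde q\in\tilde{\mathcal B}$,
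$$\max_{[0,t]}|\mathcal Tq-\tilde{\mathcal T}\tilde q|_0\le C\Big(\varepsilon+\int_0^t\max_{[0,s]}|q-\tilde q|_0\,ds\Big).\tag{19}$$

**Uniqueness and stability.** For solutions, (19) and Gronwall's lemma give $\max|q-\tilde q|_0\le C\varepsilon$. Then $\max\|Hq-H\tilde q\|_X\le C\varepsilon$, and (4) gives $\max\|q-\tilde q\|\le C\sqrt\varepsilon$.

**Existence.** Take $q^0\in\mathcal B$ and $q^{n+1}=\mathcal Tq^n$. By (19),
$$\max|q^{n+1}-q^n|_0\le C\,(CT)^n/n!.$$
Hence $(Hq^n)$ is Cauchy in $C([0,T];X)$. By (4), $(q^n)$ is Cauchy in $C([0,T];Y)$. Its limit is a fixed point of $\mathcal T$, and so it solves (P). ∎
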